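\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}\newtheorem*{rem}{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Oc}{\Omega_{\mathrm c}}
\newcommand{\bh}{\mathbf h}
\newcommand{\st}{\mathsf t}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\bN}{b_{N,\eps}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\re}{\operatorname{Re}}
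\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}

\title{Strongly Confined Bosons:\\ All Joint Limits and the Optimal Rate of Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study $N$ repulsive bosons in three dimensions, confined to a width $\eps$ in one or two directions. For every scaling exponent $\theta\in(0,1]$ of the interaction we derive the cubic Schr\"odinger equation in the remaining directions, with no relation between $N$ and $\eps$. The coupling constant is given by a confined two-body problem, and we determine its asymptotics. For a disc it acquires a logarithmic correction, which matters when $\eps$ is exponentially small in $N$. For a cigar in the Gross--Pitaevskii regime $\theta=1$, well-prepared states have a depletion of order $N^{-1}+\eps^4$, and we show that this order is sharp.
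\end{abstract}

\section{Introduction}

A condensate in a very thin trap should stay in the lowest transverse mode and move in the free directions according to a nonlinear Schr\"odinger (NLS) equation. Von Keler \cite[Theorem 3]{vK} proved this with a rate for a cigar-shaped trap, for interactions scaled with an exponent $\theta\in(\frac14,\frac13)$, and for widths $\eps=N^{-\nu}$ with $\frac12<\nu<\frac{\theta}{1-2\theta}$. He conjectured \cite[Remark 3.6]{vK} that all $\theta\in(0,1]$ can be reached, that the lower bound on $\nu$ is superfluous, and that the upper bound is needed only for $\theta<\frac12$.

Later work reached $\theta=1$, but only if $\eps$ decays sufficiently fast with $N$. We remove this restriction and obtain convergence in the whole conjectured range. We do so for cigars and discs at once, and we identify the limit outside that range as well. We also find the exact order of the depletion in the Gross--Pitaevskii (GP) regime.

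\subsubsection*{Overview}
Section \ref{s:earlier} reviews earlier work, and Section \ref{s:results} states the model and the results. Section \ref{s:elem} collects elementary estimates. The three theorems are proved in Sections \ref{s:p1}--\ref{s:p3}. The appendix lists the standard facts we use about the one-particle equations.

\section{Overview of Earlier Results}\label{s:earlier}

\paragraph{Ground states.} The static dimensional reduction is due to Lieb, Seiringer and Yngvason \cite{LSY} for cigars and to Schnee and Yngvason \cite{SY} for discs. The latter work contains the logarithmic correction to the coupling, which is also known in physics \cite{PS}.

\paragraph{Dynamics with strong confinement.} Chen and Holmer treated repulsive discs with $\theta<\frac25$ \cite{CH1} and attractive cigars with $\theta<\frac37$ \cite{CH2}. Von Keler and Teufel \cite{vKT} treated curved waveguides with $\theta<\frac13$. The strongest results for repulsive interactions known to us use Pickl's counting method \cite{P}:
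\begin{itemize}
\item Bo\ss mann \cite{B1}: cigars with $\theta<1$, if the range $R$ of the interaction satisfies $\eps^2\ll R\ll\eps$.
\item Bo\ss mann and Teufel \cite{BT}: cigars with $\theta=1$, if $N\eps^{s}\to0$ for some $s<\frac25$.
\item Bo\ss mann \cite{B2}: discs with $\theta\le1$, if $\eps$ lies between two negative powers of $N$. For $\theta=1$ this requires in particular $N\eps^2\to0$.
\end{itemize}
The upper bounds on $\eps$ are called admissibility conditions. Their removal is raised as a problem in \cite[Remark 1(e)]{BT}, where a correction of the transverse profile is suggested as a possible tool.

\paragraph{Dynamics without confinement.} Brennecke and Schlein \cite{BS} obtained the depletion $N^{-1}$ for the three-dimensional GP equation. Brennecke and Kroschinsky \cite{BK} shortened the proof by renormalising the observables instead of the state. Our Gr\"onwall functional is modelled on theirs. The renormalised annihilation operators go back to Brooks \cite{Br}, see also \cite{BBCO}; there the correlations are already described through a two-body Schur complement. Completing the square in the interaction is an idea from \cite{BFS,NNRT}, and it is used dynamically in \cite{LT}.

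\section{Mathematical Results}\label{s:results}

\subsection{The Model}

Let $d\in\{1,2\}$ be the number of free directions and $n=3-d$. As in \cite{vK} we stretch the confined directions by $\eps^{-1}$, so a particle has coordinates $r=(x,y)\in\Omega=\R^d\times\Oc$ with $\Oc\subset\R^n$. For $N\ge2$, $\eps\in(0,1)$ and $\theta\in(0,1]$ put
\[
\mu=\eps^n/N,\qquad R=\mu^\theta,\qquad W=\mu R^{-3}w(\cdot/R),\qquad v(x,y)=W(x,\eps y).
\]
Note that $\|v\|_{L^1(\R^3)}=\|w\|_1/N$. The symmetric normalised wave function $\psi(t)$ solves $i\dot\psi=H(t)\psi$, where
\[
H(t)=\sum_{j=1}^N\big(h_j+V(t,x_j,\eps y_j)\big)+\sum_{i<j}v(r_i-r_j),\qquad h=-\Delta_x+\eps^{-2}h^\perp,
\]
and $h^\perp=-\Delta_y+V^\perp-E_0$ with Dirichlet conditions on $\partial\Oc$. We abbreviate $h_t=h+V(t,x,\eps y)$ and $V_0=V(t,x,0)$.

\begin{description}
\item[A1] $w\in L^\infty(\R^3)$ is nonnegative, radial, compactly supported and not zero.
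\item[A2] $\Oc$ is open and connected, and $V^\perp$ is locally bounded and bounded below. The bottom $E_0$ of the spectrum of $-\Delta_y+V^\perp$ is an isolated eigenvalue, with normalised eigenfunction $\chi>0$.
\item[A3] $V\in C^1(\R;C^2_{\mathrm b}(\R^3))$ is real.
\end{description}
A2 covers hard walls, harmonic traps and finite wells. We extend $\chi$ by zero and set
\[
\cX(s)=\int\chi(y)^2\chi(y-s)^2\,dy,\qquad \cX_0=\int\chi^4,\qquad \bar b=\cX_0\int w .
\]
For $b\in[0,\bar b]$ and normalised $\Phi_0$, let $\Phi$ solve
\begin{equation}\label{nls}
i\dot\Phi=-\Delta_x\Phi+V_0\Phi+b|\Phi|^2\Phi,\qquad\Phi(0)=\Phi_0 .
\end{equation}
Let $\gamma$ be the one-particle density matrix of $\psi$, with trace one. Put $E^\psi=N^{-1}\la\psi,H\psi\ra$ and $E^\Phi=\int(|\nabla\Phi|^2+V_0|\Phi|^2+\frac b2|\Phi|^4)$. We want to bound
\[
\alpha=1-\la\Phi\chi,\gamma\,\Phi\chi\ra\qquad\text{and}\qquad
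\tau=\Tr\big|\gamma-|\Phi\chi\ra\la\Phi\chi|\big|+|E^\psi-E^\Phi| .
\]
Recall that $\alpha\le\Tr\big|\gamma-|\Phi\chi\ra\la\Phi\chi|\big|\le\sqrt{8\alpha}$, see \cite[Section 5.1]{vK}.

\subsection{The Coupling Constant and the Functional $\beta$}

Let $X(y_1,y_2)=\chi(y_1)\chi(y_2)$. On $L^2(\R^d\times\Oc^2)$ consider $\bh_0=-2\Delta_x+\eps^{-2}(h^\perp_1+h^\perp_2)$ and the multiplication operator $v=v(x,y_1-y_2)$. Define
\begin{equation}\label{bN}
\bN=(N-1)\min_\eta\Big\{\la\eta,(\bh_0+1)\eta\ra+\int v|X-\eta|^2\Big\}\in[0,\bar b].
\end{equation}
The minimiser is $\eta=(\bh_0+1+v)^{-1}vX$. With $g=v(X-\eta)$ we put
\[
\fg(y)=(N-1)\iint g(x,y,y')\chi(y')\,dx\,dy',\qquad
\zeta=(\eps^{-2}h^\perp+1)^{-1}(\bN\chi-\fg).
\]
Then $\la\chi,\fg\ra=\bN$, so $\zeta\perp\chi$. The corrected condensate wave function is
\[
\ph=Z^{-1}\big(\Phi\chi+|\Phi|^2\Phi\,\zeta\big),
\]
where $Z>0$ normalises $\ph$. It differs from $\Phi\chi$ by $O(\eps^2)$. Write $p=|\ph\ra\la\ph|$ and $q=1-p$.

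On $L^2(\Omega^2)$ let $\bh=h_1+h_2$ and $v=v(r_1-r_2)$. For $\kappa\ge1$ set
\[
G_\kappa=(\bh+\kappa+v)^{-1},\qquad S_\kappa=G_\kappa v,\qquad \st_\kappa=v(1-S_\kappa),\qquad \st=\st_1 .
\]
We regard a function $U$ on $\Omega^2$ also as the integral operator with kernel $U$. The effective energy and its gradient are
\[
\cE(\ph)=\la\ph,h_t\ph\ra+\tfrac{N-1}2\la\ph^{\otimes2},\st\ph^{\otimes2}\ra,\qquad
\cE'(\ph)=h_t\ph+(N-1)(\st\ph^{\otimes2})\bar\ph .
\]
Our functional adds the depletion to the energy measured from the tangent plane of $\cE$:
\[
\beta=1-\la\ph,\gamma\ph\ra+|\mathcal D|,\qquad
\mathcal D=E^\psi-\cE(\ph)-2\re\la q\cE'(\ph),\gamma\ph\ra .
\]
Finally, let $\sigma=0$ if $\int y\chi^2=0$ or if $V$ is independent of $y$, and let $\sigma=1$ otherwise. Put
\[
\delta=|b-\bN|+\eps^2+R^2+\sigma\eps .
\]

\subsection{Main Results}

We assume A1--A3 throughout and fix $T>0$. Constants $C$ depend only on $T$, on the data in A1--A3 and on a bound for $\|\Phi_0\|_{H^{d+1}}$. The constants $C'$ and $\eps_0$ may also depend on a bound for $\|\Phi_0\|_{H^4}$.

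\begin{thm}\label{t1}
Let $\theta\in(0,1]$, $b\in[0,\bar b]$ and $\Phi_0\in H^4(\R^d)$. For all $N\ge2$, $\eps\le\eps_0$, $\psi(0)\in\dom H$ and $t\in[0,T]$,
\begin{equation}\label{main}
\alpha(t)+\beta(t)\le C\beta(0)+C'\big(N^{-1}+\delta^2\big).
\end{equation}
Moreover, at each time,
\begin{equation}\label{equiv}
\beta\le C(\tau+\delta+N^{-1}),\qquad \tau\le C(\beta+\sqrt\beta+\delta+N^{-1}).
\end{equation}
\end{thm}

\begin{cor}
Let $\theta\in(0,1]$ and $\Phi_0\in H^{d+1}(\R^d)$. Let $(N,\eps)\to(\infty,0)$ along any sequence for which $\bN$ converges, and let $b$ be the limit. If $\psi(0)\in\dom H$ and $\tau(0)\to0$, then $\sup_{[0,T]}\tau\to0$.
\end{cor}

Since $\bN$ is bounded, every sequence has such a subsequence. To identify $b$, let $\mathfrak a(W)$ be the scattering length of $W$ and put
\[
b_*=8\pi\cX_0\,\mathfrak a(W)/\mu,\qquad
\cL=0\ \text{ if } d=1,\qquad \cL=\tfrac1{4\pi}\log\tfrac1\eps\ \text{ if } d=2 .
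\]
For $\theta=1$ we have $b_*=8\pi\mathfrak a(w)\int\chi^4$, and for $\theta<1$ we have $b_*=\bar b+O(\mu^{1-\theta})$.

\begin{thm}\label{t2}
\begin{enumerate}
\item[(a)] For all $\theta\in(0,1]$, $N\ge2$ and $\eps\le\frac12$,
\[
\Big|\bN-\frac{b_*}{1+b_*\cL/N}\Big|\le C\Big(\frac1N+\frac{R^2}{\eps^2}\Big).
\]
\item[(b)] If $\theta<1$, $(N,\eps)\to(\infty,0)$ and $R/\eps\to s_0\in[0,\infty]$, then $\bN\to\int w(x,y)\cX(s_0y)\,dx\,dy$. The limit is understood to be $0$ for $s_0=\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t3}
\begin{enumerate}
\item[(a)] In the setting of Theorem \ref{t1} there is $\psi(0)\in\dom H$ with $\beta(0)\le C/N$.
\item[(b)] Let $V=0$, fix $b>0$, and let $\Phi_0$ be a radial Schwartz function. For each sufficiently small $t>0$ there is $c_0>0$ such that $\alpha(0)+\alpha(t)\ge c_0/N$ for all large $N$, all $\eps$ and all initial states.
\item[(c)] In the setting of (b) let $\theta=1$, $b=b_*$ and $\cL^2\le N$. For the states of (a), large $N$ and small $\eps$, there is a fixed $c_0>0$ with
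\[
c_0\,(N^{-1}+\eps^4)\le\sup_{[0,T]}\alpha\le C'(N^{-1}+\eps^4).
\]
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item For $d=1$ and $\theta=1$ we have $R/\eps=\eps/N$. So the one-dimensional GP equation with $b=8\pi\mathfrak a(w)\int\chi^4$ holds along \emph{every} sequence $(N,\eps)\to(\infty,0)$, for the class $\Phi_0\in H^2$ used in \cite{vK,BT}. For $\Phi_0\in H^4$ the error in \eqref{main} is $N^{-1}+\eps^4+\sigma\eps^2$.
\item For $d=1$, $\theta<1$ and $b=\bar b$ we have $\delta\le C(\mu^{1-\theta}+R^2\eps^{-2}+\eps^2+\sigma\eps+N^{-1})$. If $\eps=N^{-\nu}$, then $R/\eps=N^{\nu(1-2\theta)-\theta}$. Hence $\delta$ decays like a power of $N$ in the entire range conjectured in \cite{vK}. By Theorem \ref{t2}(b), the limiting coupling is smaller than $\bar b$ outside this range.
\item For $d=2$ and $\theta=1$ the coupling tends to $b_*$ if and only if $\log\frac1\eps=o(N)$. If $N^{-1}\log\frac1\eps\to\lambda$, the limit is $(b_*^{-1}+\lambda/4\pi)^{-1}$. This is the dynamical counterpart of the crossover in \cite{SY}.
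\item The optimality in Theorem \ref{t3} concerns $\alpha$. The resulting trace norm bound $N^{-1/2}+\eps^2$ is not claimed to be sharp in $N$. Our constants depend on $\|w\|_1$, so hard cores are not covered.
\end{enumerate}
\end{rem}

\subsection{Outline of the Proofs and Notation}

Admissibility conditions arise when transverse excitations are bounded by the total energy divided by the gap $\eps^{-2}$. We never use such a bound. Instead we build the correlations from the resolvent $G_\kappa$ of the confined two-body problem, which contains all transverse modes and obeys bounds uniform in $\eps$. This gives a stability estimate around any approximate solution of $i\dot\ph=\cE'(\ph)$, with the residual measured in $H^{-1}$. The dimensional reduction then becomes a one-particle computation, in which $\zeta$ cancels the leading transverse force.

We write $A\ls B$ or $A=O(B)$ for $|A|\le CB$. The symbol $\|\cdot\|$ denotes the $L^2$ norm, and
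\[
\|u\|_\chi=\|u/\chi\|_\infty,\qquad \|u\|_{-1}=\|(h+1)^{-1/2}u\| .
\]
For a kernel $U$ we put $U_r=U(r,\cdot)$ and $\tilde U=(q\otimes q)U$, and $\|U\|_\op$ is its operator norm. Scalar products are antilinear in the first entry, and $\la A\ra=\la\psi,A\psi\ra$.

\section{Elementary Properties}\label{s:elem}

\subsection{The Two-Body Problem}

We have $(\bh+\kappa)S_\kappa=\st_\kappa$ and $0\le\st_\kappa\le v$ as operators. The resolvent identity gives
\begin{equation}\label{res}
\st_\kappa-\st=(\kappa-1)S_1^*S_\kappa .
\end{equation}

\begin{lem}\label{l:two}
Let $U=u\otimes u'$ or $U=u'\otimes u$. Uniformly in $N$, $\eps$ and $\kappa\ge1$,
\begin{enumerate}
\item[(a)] $\|v^{1/2}U\|\ls N^{-1/2}\|u\|\|u'\|_\chi$ and $\|S_\kappa U\|\ls\kappa^{-1/4}N^{-1}\|u\|\|u'\|_\chi$;
\item[(b)] each of $\|\st_\kappa U\|_\op$, $\ \sup_r\|(S_\kappa U)_r\|$, $\ \kappa\|S_\kappa U\|_\op$ and $\|(h+\frac\kappa2)^{1/2}S_\kappa U\|_\op$ is $\ls N^{-1}\|u\|_\chi\|u'\|_\chi$.
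\end{enumerate}
\end{lem}

\begin{proof}
The first bound follows from $\|v\|_1\ls N^{-1}$ and $\chi\in L^\infty$. By \eqref{heat},
\[
\|e^{-sh}\|_{2\to\infty}\ls s^{-d/4}\big(1+(\eps^2/s)^{n/4}\big)\ls1+s^{-3/4}.
\]
The kernel of $G_\kappa$ is nonnegative and is dominated by that of $(\bh+\kappa)^{-1}$. Hence $|S_\kappa U|$ is dominated by the kernel of
\[
\int_0^\infty e^{-\kappa s}\,e^{-sh}\,|u|\,\mathbf v\,|u'|\,e^{-sh}\,ds ,
\]
where $\mathbf v$ is the operator with kernel $v(r-r')$. We have $\|\mathbf v\|_\op\ls N^{-1}$, and the Hilbert--Schmidt norm of $e^{-sh}|u|$ is at most $\|e^{-sh}\|_{2\to\infty}\|u\|$. This proves (a).

As integral operators, the semigroups satisfy $e^{-s\bh}X=X$. Duhamel's formula therefore gives $\int_0^\infty e^{-s(\bh+v)}vX\,ds\le X$. Thus $|S_\kappa U|\le\|u\|_\chi\|u'\|_\chi X$, and so $|\st_\kappa U|\ls\|u\|_\chi\|u'\|_\chi\,v$ pointwise. The Schur test bounds $\|\st_\kappa U\|_\op$. The other three bounds follow from the operator identity
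\[
S_\kappa U=\int_0^\infty e^{-s(h+\kappa/2)}\,(\st_\kappa U)\,e^{-s(h+\kappa/2)}\,ds ,
\]
together with the bound on $\|e^{-sh}\|_{2\to\infty}$ and $\|L^{1/2}e^{-sL}\|_\op\le s^{-1/2}$ for $L\ge0$.
\end{proof}

The same use of Duhamel's formula gives $0\le\eta\le X$. Hence $0\le g\le vX$ and $0\le\fg\ls\chi$. The operator $(\eps^{-2}h^\perp+1)^{-1}$ preserves positivity and fixes $\chi$, and $h^\perp$ has a gap. Therefore
\begin{equation}\label{zeta}
|\zeta|\ls\chi,\qquad\|\zeta\|\ls\eps^2,\qquad\eps^{-2}h^\perp\zeta=\bN\chi-\fg-\zeta .
\end{equation}
From \eqref{res} and Lemma \ref{l:two}(a) we also obtain
\begin{equation}\label{kappa}
\big\|\big((\st_\kappa-\st)U\big)\bar u''\big\|\ls\kappa N^{-2}\|u\|\|u'\|_\chi\|u''\|_\chi .
\end{equation}

Define $\mathcal C(u_1,u_2,u_3)=\frac{N-1}2\big(\st(u_1\otimes u_2+u_2\otimes u_1)\big)\bar u_3$.

\begin{lem}\label{l:local}
For each $i$ we have $\|\mathcal C(u_1,u_2,u_3)\|\ls\|u_i\|\prod_{j\ne i}\|u_j\|_\chi$. For $\Phi_j\in H^2(\R^d)$,
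\[
\big\|\mathcal C(\Phi_1\chi,\Phi_2\chi,\Phi_3\chi)-\Phi_1\Phi_2\bar\Phi_3\,\fg\big\|\ls(R^2+N^{-1})\prod_j\|\Phi_j\|_{H^2}.
\]
\end{lem}

\begin{proof}
For $i=3$ use Lemma \ref{l:two}(b). For $i=1,2$ pair with $\xi\in L^2$ and use $0\le\st\le v$ and Lemma \ref{l:two}(a).

Put $x_c=\frac12(x_1+x_2)$ and $x=x_1-x_2$, so that $\bh=-\frac12\Delta_{x_c}+\bh_0$. For $\vartheta=\vartheta(x_c)\in H^2$ we have $(\bh+1+v)(\vartheta\eta)=v\vartheta X-\frac12(\Delta\vartheta)\eta$. Hence
\begin{equation}\label{fibre}
S_1(\vartheta X)=\vartheta\eta+\tfrac12G_1\big((\Delta\vartheta)\eta\big),\qquad
\st(\vartheta X)=\vartheta g-\tfrac12S_1^*\big((\Delta\vartheta)\eta\big).
\end{equation}
Here $S_1$ and $\st$ see their argument only on the support of $v$.

First fix $0\ne\vartheta\in C_c^\infty$ with $\|\Delta\vartheta\|\le\|\vartheta\|$. On the support of $v$ we have $|\vartheta|X\ls u\otimes u$, where $u$ is $\chi$ times the indicator function of a fixed ball. Since $S_1$ preserves positivity, $\|S_1(\vartheta X)\|\ls N^{-1}$. As $\|G_1\|_\op\le1$, \eqref{fibre} gives $\|\eta\|\ls N^{-1}$.

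Now let $\|\Phi_j\|_{H^2}=1$ and $\vartheta=\Phi_1\Phi_2$. The function $\Theta=\frac12(\Phi_1\otimes\Phi_2+\Phi_2\otimes\Phi_1)$ is even in $x$ and equals $\vartheta$ at $x=0$. Its second $x$-derivatives are bounded in $L^2(dx_c)$, because $H^2\subset L^\infty\cap W^{1,4}$. Hence $\|v^{1/2}(\Theta-\vartheta)X\|\ls R^2N^{-1/2}$, and replacing $\Theta$ by $\vartheta$ in $\mathcal C$ costs $O(R^2)$.

The last term of \eqref{fibre} contributes at most
\[
N\sup_{\|\xi\|=1}\|S_1(\xi\otimes\Phi_3\chi)\|\,\|\Delta\vartheta\|\,\|\eta\|\ls N^{-1}.
\]
What remains is
\[
(N-1)\iint\vartheta(x_1-\tfrac x2)\,\bar\Phi_3(x_1-x)\,g(x,y_1,y_2)\chi(y_2)\,dx\,dy_2 .
\]
The function $g$ is nonnegative, even in $x$ and supported in $|x|\ls R$. A second-order Taylor expansion in $L^2(dx_1)$ turns this expression into $\vartheta\bar\Phi_3\fg+O(R^2)$.
\end{proof}

\subsection{Counting Excitations}

Let $a_r$, $a(\xi)$ and $a^*(\xi)$ be the bosonic field operators, and let $\dG$ denote second quantisation. We put
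\[
a_0=a(\ph),\qquad c_r=a_r-\ph(r)a_0,\qquad c(\xi)=a(q\xi),\qquad \cN=\dG(q),
\]
\[
a(U)=\iint\bar U(r,r')a_ra_{r'},\qquad c(U)=a(\tilde U).
\]
The operator $a_0$ commutes with $c$, $c^*$ and $\cN$. For the normalised $N$-particle state $\psi$ define
\[
\fn=\la\cN\ra+1,\qquad \ell(\xi)=\la a_0^*c(\xi)\ra=N\la q\xi,\gamma\ph\ra .
\]
The functional $\ell$ is antilinear, so $\im\ell(\xi)=\re\ell(i\xi)$. For a symmetric kernel $U$ and a self-adjoint $B$,
\begin{align}
a(U)&=\la U,\ph^{\otimes2}\ra a_0^2+2a_0c(U\bar\ph)+c(U),\label{split}\\
\la\dG(B)\ra&=\la\ph,B\ph\ra(N-\la\cN\ra)+2\re\ell(B\ph)+\la\dG(qBq)\ra.\label{one}
\end{align}

\begin{lem}\label{l:fock}
\begin{enumerate}
\item[(a)] $\|a_0^2\psi\|^2=N(N-1)+O(N\fn)$.
\item[(b)] $\la a_0^{j+1}\psi,a_0^jc(\xi)\psi\ra=(N-1)^j\ell(\xi)+O(N^j\|\xi\|\fn)$ for $j=1,2$.
\item[(c)] $|\la a_0^2\psi,c(U)\psi\ra|\le N\big(\|U\|_\op\fn+\|U\|\sqrt\fn\big)$.
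\item[(d)] Let $A$ be a particle number preserving product of one factor $c(U)$ or $c^*(U)$ and of $j\le4$ factors $a(\xi_i)$ or $a^*(\xi_i)$. Then $|\la A\ra|\ls N^{j/2}\|U\|\prod_i\|\xi_i\|\,\fn$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) and (b), use $a_0^*a_0=M-\cN$ on $M$-particle states, together with $\|c(\xi)\psi\|\le\|\xi\|\sqrt\fn$ and $\|\cN\psi\|^2\le N\fn$. For (c), write the expression as $\int\la c^*(U_r)a_0^2\psi,c_r\psi\ra\,dr$ and use
\begin{equation}\label{ccr}
\|c^*(\xi)\phi\|^2=\|q\xi\|^2\|\phi\|^2+\|c(\xi)\phi\|^2 .
\end{equation}
For (d), note that $\|c(U)\phi\|\le\|U\|\|\cN\phi\|$. Each of the other factors has norm $O(\sqrt N\|\xi_i\|)$ and changes $\cN$ by at most one. So $(\cN+1)^{-1/2}A(\cN+1)^{-1/2}$ obeys the stated bound without the factor $\fn$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s:p1}

We state three lemmas, deduce the theorem from them, and then prove them. The first says that $\ph$ is a good approximate solution. Let
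\[
\rho=i\dot\ph-\cE'(\ph),\qquad m(t)=1+\|\dot\ph(t)\|_\chi .
\]

\begin{lem}\label{l:approx}
For $\eps\le\eps_0$ we have $\ph\in C^2([0,T];L^2)\cap C^1([0,T];\dom h)$, and
\begin{enumerate}
\item[(a)] $\|\ph\|_\chi+\|h\ph\|+\|\dot\ph\|+\|\ddot\ph+ih\dot\ph\|+\int_0^Tm\le C$ and $m+\|\ddot\ph\|\le C'$;
\item[(b)] $\|\rho\|_{-1}+\|\dot\rho\|_{-1}\le C'(\delta+N^{-1})$;
\item[(c)] $\|\ph-\Phi\chi\|\ls\eps^2$ and $|\cE(\ph)-E^\Phi|\ls\delta+N^{-1}$.
\end{enumerate}
\end{lem}

\subsection{The Energy Lemma}

For $\kappa\ge1$ put
\[
L=h+\tfrac\kappa2,\qquad k=S_\kappa\ph^{\otimes2},\qquad F=\ph^{\otimes2}-k,\qquad J=vF=\st_\kappa\ph^{\otimes2},\qquad e=\la\ph^{\otimes2},J\ra .
\]
Then $(L_1+L_2)k=J$, and $0\le e\le\|J\|_\op\ls N^{-1}$. We introduce the renormalised fields
\[
D(\xi)=c(\xi)+c^*(k\bar\xi)a_0^2,\qquad E_{rr'}=a_ra_{r'}-F(r,r')a_0^2 .
\]
With an orthonormal basis $(e_j)\subset\dom h$ of $L^2(\Omega)$ we define
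\[
\cK_\kappa=\sum_j\|D(L^{1/2}e_j)\psi\|^2,\qquad \cW_\kappa=\frac12\iint v(r-r')\|E_{rr'}\psi\|^2\,dr\,dr' .
\]
Thus $\cK_\kappa$ is the squared Hilbert--Schmidt norm of the antilinear map $\xi\mapsto D(L^{1/2}\xi)\psi$. We set $\fe=\cK_1+\cW_1+\fn$.

\begin{lem}[Energy Lemma]\label{l:energy}
For all $\kappa\geq1$,
\[
N\mathcal D=\cK_\kappa+\cW_\kappa+O(\kappa\fn).
\]
In particular $N\beta\ls\fe\ls N\beta+1$. Moreover $|\ell(\xi)|\ls\sqrt{N\fe}\,\|\xi\|_{-1}$.
\end{lem}

\subsection{Controlling the Derivative}

Let $\Lambda\ge1$ be a constant of type $C$, to be fixed below. Since $\|\ph\|=1$, the number $\lambda=\Lambda-\la\ph,i\dot\ph\ra$ is real. Define
\[
z=i\dot\ph+\lambda\ph=q\,i\dot\ph+\Lambda\ph,\qquad B=|z\ra\la\ph|+|\ph\ra\la z|-\Lambda p,
\]
so that $B\ph=z$ and $qBq=0$. Further let
\[
U=z\otimes\ph+\ph\otimes z,\qquad K=S_\kappa U,\qquad \mathcal T=\tfrac12c^*(K)a_0^2,\qquad \mathcal A=\dG(B)-\mathcal T-\mathcal T^*,
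\]
\[
\mathcal G=\la H\ra-N\cE(\ph)+\Lambda N-\la\mathcal A\ra .
\]

\begin{lem}\label{l:der}
If $\kappa\ge C'$ for a suitable $C'$, then $|\dot{\mathcal G}|\le Cm\,\fe+C'(\kappa^2+N\delta^2)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{one},
\[
\mathcal G=N\mathcal D+\Lambda(\fn-1)-2\re\ell(\rho)+2\re\la\mathcal T\ra .
\]
The Energy Lemma gives $N\mathcal D\ge\cK_1+\cW_1-C_0\fn$, and we fix $\Lambda=C_0+2$. Lemmas \ref{l:two}(a) and \ref{l:fock}(d) give $|\la\mathcal T\ra|\ls\kappa^{-1/4}\fn$. We fix $\kappa$ so large that $2|\la\mathcal T\ra|\le\fn$ and that Lemma \ref{l:der} applies.

We also have $2|\ell(\rho)|\le\frac12\fe+CN\|\rho\|_{-1}^2$. So for a sufficiently large $C'$, the function $\mathcal G_+=\mathcal G+C'(1+N\delta^2)$ satisfies
\[
\tfrac12\fe\le\mathcal G_+\le C\fe+2C'(1+N\delta^2),\qquad \dot{\mathcal G}_+\le Cm\,\mathcal G_+ .
\]
Since $\int_0^Tm\le C$, Gr\"onwall's lemma gives $\fe(t)\le C\fe(0)+C'(1+N\delta^2)$. This is \eqref{main} for $\beta$. The bound for $\alpha$ follows from
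\[
\sqrt\alpha=\big\|(1-|\Phi\chi\ra\la\Phi\chi|)_1\psi\big\|\le\|q_1\psi\|+C\eps^2\le\sqrt\beta+C\eps^2 .
\]
Finally, \eqref{equiv} follows from Lemma \ref{l:approx}(c), from $\|\cE'(\ph)\|\ls1$, and from $\|q\gamma\ph\|\le\Tr|\gamma-p|\le\sqrt{8\beta}$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Choose normalised $\Phi_0^j\in H^4$ converging to $\Phi_0$ in $H^{d+1}$. Let $\Phi^j$, $\beta^j$ and $\tau^j$ be the corresponding quantities. For fixed $j$ we have $\delta\to0$ and $\limsup\tau^j(0)\le C\|\Phi^j_0-\Phi_0\|_{H^1}$. Theorem \ref{t1} then gives
\[
\limsup\ \sup_{[0,T]}\beta^j\le C\|\Phi_0^j-\Phi_0\|_{H^1},
\]
where $C$ does not depend on $j$. Now use \eqref{equiv} and let $j\to\infty$, noting that $\Phi^j\to\Phi$ in $C([0,T];H^1)$.
\end{proof}

\subsection{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma \ref{l:approx}]
Let $f=|\Phi|^2\Phi$ and $u=\Phi\chi+f\zeta$. Then $Z^2=1+\|\zeta\|^2\|\Phi\|_6^6$. Hence $Z-1$ and $\dot Z$ are $O(\eps^4)$, and $|\ddot Z|\le C'\eps^4$. By \eqref{nls} and \eqref{zeta},
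\begin{equation}\label{ansatz}
i\dot u-hu=V_0\Phi\chi+(b-\bN)f\chi+f\fg+(i\dot f+\Delta f+f)\zeta .
\end{equation}
By \eqref{pde}, the time derivative of the right side has norm at most $C+C'\eps^2$. For small $\eps$ this bounds $\ddot\ph+ih\dot\ph$. The remaining claims in (a) are immediate from \eqref{zeta} and \eqref{pde}.

Next expand $\mathcal C(u,u,u)$ and its time derivative. In each term containing $\zeta$, estimate one factor with $\zeta$ in $L^2$ by the first part of Lemma \ref{l:local}. To the terms without $\zeta$ apply the second part, using $\Phi,\dot\Phi\in H^2$. This gives $\mathcal C(u,u,u)=f\fg$ up to an error of size $C'(\eps^2+R^2+N^{-1})$ in $C^1([0,T];L^2)$.

The terms $f\fg$ cancel in $\rho$. Up to an error of the same size,
\[
\rho=(b-\bN)f\chi-\big(V(t,x,\eps y)-V_0\big)\Phi\chi .
\]
Now $V(t,x,\eps y)-V_0=\eps y\cdot\nabla_yV(t,x,0)+O(\eps^2|y|^2)$, and likewise for $\dot V$. Split $y\chi$ into $(\int y\chi^2)\chi$ and a part orthogonal to $\chi$. The first part contributes $C'\sigma\eps$. The second gains a factor $\eps$ in $\|\cdot\|_{-1}$ from the gap of $h^\perp$. This proves (b).

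The same expansions, without time derivatives, prove (c). Here one also uses $\la\zeta,\eps^{-2}h^\perp\zeta\ra\ls\eps^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:energy}]
Insert $a_ra_{r'}=E_{rr'}+Fa_0^2$ into the interaction. Since $\la F,vF\ra=e-\la k,J\ra$,
\[
\Big\la\sum_{i<j}v_{ij}\Big\ra=\cW_\kappa+\re\la a_0^2\psi,a(J)\psi\ra-\tfrac12\big(e-\la k,J\ra\big)\|a_0^2\psi\|^2 .
\]
By \eqref{split} and Lemma \ref{l:fock}(a),(b), this equals
\begin{equation}\label{pot}
\cW_\kappa+\tfrac12N(N-1)e+2(N-1)\re\ell(J\bar\ph)+\re\la a_0^2\psi,c(J)\psi\ra+\tfrac12\la k,J\ra\|a_0^2\psi\|^2+O(\fn).
\end{equation}

Now expand the square in $\cK_\kappa$. The first part is $\la\dG(qLq)\ra$. The cross term is $2\re\la a_0^2\psi,c(L_1k)\psi\ra$, and $2c(L_1k)=c(J)$ by symmetry of $k$. By \eqref{ccr}, the last part is
\[
\|q_2L_1^{1/2}k\|^2\,\|a_0^2\psi\|^2+O\big(N^2\|L^{1/2}k\|_\op^2\,\fn\big).
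\]
Here $\|q_2L_1^{1/2}k\|^2=\frac12\la k,J\ra-\|L^{1/2}k\bar\ph\|^2$, and $\|L^{1/2}k\|_\op\ls N^{-1}$ by Lemma \ref{l:two}(b). Therefore
\begin{equation}\label{kin}
\cK_\kappa=\la\dG(qhq)\ra+\re\la a_0^2\psi,c(J)\psi\ra+\tfrac12\la k,J\ra\|a_0^2\psi\|^2+O(\kappa\fn).
\end{equation}

Combining \eqref{pot}, \eqref{kin} and \eqref{one} for $B=h_t$ proves the identity, with $\st_\kappa$ in place of $\st$ in $\cE$ and $\cE'$. By \eqref{kappa} this replacement costs $O(\kappa)$.

For the last claim take $\kappa=1$. Then $\|D(\xi)\psi\|\le\sqrt{\cK_1}\,\|L^{-1/2}\xi\|$ and $\|k\bar\xi\|\ls N^{-1}\|\xi\|_{-1}$. Hence $\|c(\xi)\psi\|\ls\sqrt\fe\,\|\xi\|_{-1}$, and $|\ell(\xi)|\le\sqrt N\,\|c(\xi)\psi\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:der}]
In this proof $F$, $J$, $e$ and $E_{rr'}$ are formed with $\kappa=1$. The large parameter $\kappa$ enters only through $K$, and the constants in $O(\cdot)$ do not depend on it.

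We have $\|z\|\ls1$, $\|z\|_\chi\ls m$ and $\|\dot z\|\le C'$. Lemma \ref{l:two} gives
\begin{equation}\label{Kb}
\|K\|\ls\frac1N,\qquad \sup_r\|\tilde K_r\|+\kappa\|K\|_\op+\|(h+1)^{1/2}K\|_\op\ls\frac mN,\qquad\|S_\kappa\dot U\|\le\frac1N .
\end{equation}
The last bound is where we use $\kappa\ge C'$. We can write $K-\tilde K=\ph\otimes\xi_0+\xi_0\otimes\ph$ with $\|\xi_0\|\ls N^{-1}$.

A prime will denote $\partial_t+ih_t$ on vectors, acting in each variable on kernels. On one-particle operators it denotes $\partial_t+i[h_t,\cdot\,]$, and on many-particle operators $\partial_t+i[\dG(h_t),\cdot\,]$. Thus
\[
\ph'=-i\omega,\qquad \omega=(N-1)J\bar\ph+\rho,\qquad\|\omega\|\ls1 .
\]
The operator $\mathcal A$ is bounded, is $C^1$ in $t$, and preserves $\dom H$. Hence $\frac d{dt}\la\mathcal A\ra=\mathrm I+\mathrm{II}+\mathrm{III}$, where
\[
\mathrm I=\la\dG(B')\ra,\qquad \mathrm{II}=-2\re\la\mathcal T'\ra,\qquad
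\mathrm{III}=-\im\iint v\,\big\la a_ra_{r'}\psi,[a_ra_{r'},\mathcal A]\psi\big\ra .
\]

\emph{Term I.} Lemma \ref{l:approx}(a) gives $|\lambda|+|\dot\lambda|+\|z'\|\ls1$, so $\|B'\|_\op\ls1$. From $\la\ph,B\ph\ra=\Lambda$ we get $\la\ph,B'\ph\ra=-2\im\la z,\omega\ra$. From $B\ph=z$ we get $qB'\ph=q(z'+i\la\ph,\omega\ra z)$. By \eqref{one},
\begin{equation}\label{I}
\mathrm I=-2N\im\la z,\omega\ra+2\re\ell\big(z'+i(N-1)ez+i\la\ph,\rho\ra z\big)+O(\fn).
\end{equation}

\emph{Term II.} We have $q'=-|q\ph'\ra\la\ph|-|\ph\ra\la q\ph'|$. Differentiating $\mathcal T=\frac12a^*(\tilde K)a_0^2$ gives
\[
\mathcal T'=\tfrac12c^*(K')a_0^2-i\,a_0^*c^*(\tilde K\bar\omega)a_0^2-c^*(\ph')c^*(K\bar\ph)a_0^2+c^*(K)a(\ph')a_0 .
\]
The last two terms have expectation $O(\fn)$ by Lemma \ref{l:fock}(d). The equation $(\bh+\kappa)K=\st_\kappa U$ gives
\[
K'=i\,\st_\kappa U+\big[S_\kappa\dot U+i(V_1+V_2-\kappa)K\big].
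\]
By \eqref{Kb}, the bracket has operator norm $O(m/N)$ and $L^2$ norm $O(\kappa/N)$. Lemma \ref{l:fock}(b),(c) now yield
\begin{equation}\label{II}
\mathrm{II}=\im\la c(\st_\kappa U)\psi,a_0^2\psi\ra+2(N-1)\im\ell(\tilde K\bar\omega)+O(m\fn+\kappa^2).
\end{equation}

\emph{Term III.} The commutation relations give $[a_r,\dG(B)]=z(r)a_0+\ph(r)c(z)$, $[a_r,\mathcal T]=c^*(\tilde K_r)a_0^2$ and $[a_r,\mathcal T^*]=\ph(r)a_0^*c(K)$. Therefore
\[
[a_ra_{r'},\mathcal A]=(U-K)(r,r')\,a_0^2+Y_{rr'}+Y_{r'r},
\]
where
\begin{align*}
Y_{rr'}={}&z(r)a_0c_{r'}+\ph(r)c(z)a_{r'}-c^*(\tilde K_r)a_0^2a_{r'}\\
&-\ph(r)a_0^*a_{r'}c(K)-\tfrac12\ph(r)\ph(r')c(K)+\ph(r)\xi_0(r')a_0^2 .
\end{align*}
We claim that
\begin{equation}\label{Y}
\iint v(r-r')\|Y_{rr'}\psi\|^2\,dr\,dr'\ls m^2\fn .
\end{equation}
In each of the six terms, bound the $r$-dependent factor by its supremum and integrate $v$ over $r$, which gives a factor $O(N^{-1})$. Then integrate over $r'$, using $\int a^*_{r'}a_{r'}\le N$, $\int c^*_{r'}c_{r'}=\cN$ and \eqref{Kb}. Up to constants, the six results are
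\[
m^2\fn,\qquad \fn,\qquad m^2\fn,\qquad N^{-1}\la\cN^2\ra,\qquad N^{-3}\la\cN^2\ra,\qquad N^{-1}.
\]
Since $\la\cN^2\ra\le N\fn$, this proves \eqref{Y}.

Note that $v(U-K)=\st_\kappa U$. In the terms with $Y$ we insert $a_ra_{r'}=E_{rr'}+Fa_0^2$ on the left. Cauchy--Schwarz and \eqref{Y} give
\[
\mathrm{III}=-\im\la a(\st_\kappa U)\psi,a_0^2\psi\ra-2\im\Big\la a_0^2\psi,\iint\bar J(r,r')\,Y_{rr'}\psi\Big\ra+O\big(m\sqrt{\cW_1\fn}\big).
\]
Let $M=\tilde K\bar J$, a product of integral operators. Then $M=qM$ and $\|M\|_\op\ls N^{-2}$, and
\begin{align*}
\iint\bar J\,Y={}&a_0c(J\bar z)+c(z)a(J\bar\ph)-\dG(M)a_0^2\\
&-a_0^*a(J\bar\ph)c(K)-\tfrac e2c(K)+\la J\bar\ph,\xi_0\ra a_0^2 .
\end{align*}
The terms in the second line contribute $O(\fn)$, by Lemma \ref{l:fock}(d) and $\|J\|_\op\ls N^{-1}$. In the first line write $a(J\bar\ph)=ea_0+c(J\bar\ph)$ and $\dG(M)=c^*(M\ph)a_0+\dG(qMq)$. By Lemma \ref{l:fock}(b),(d),
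\[
\Big\la a_0^2\psi,\iint\bar J\,Y\psi\Big\ra=(N-1)\,\ell(J\bar z+ez)-(N-1)^2\,\overline{\ell(M\ph)}+O(\fn).
\]
Since $(N-1)M\ph=\tilde K(\bar\omega-\bar\rho)$, we arrive at
\begin{equation}\label{III}
\mathrm{III}=-\im\la a(\st_\kappa U)\psi,a_0^2\psi\ra-2(N-1)\im\ell\big(J\bar z+ez+\tilde K(\bar\omega-\bar\rho)\big)+O(m\fe).
\end{equation}

\emph{The cancellations.} Consider the first terms of \eqref{II} and \eqref{III}. By \eqref{split}, their singular parts $c(\st_\kappa U)$ cancel. Lemma \ref{l:two}(a) and $0\le\st_\kappa\le v$ give $\|(\st_\kappa U)\bar\ph\|\ls N^{-1}$. So by Lemma \ref{l:fock}(a),(b) and \eqref{kappa}, the sum of these two terms is
\[
-N(N-1)\im\la J,U\ra+2(N-1)\im\ell\big((\st U)\bar\ph\big)+O(\fn+\kappa).
\]
The terms with $ez$ and with $\tilde K\bar\omega$ also cancel between \eqref{I}, \eqref{II} and \eqref{III}.

Since $\la J,U\ra=2\la J\bar\ph,z\ra$, the constant terms add up to $-2N\im\la z,\rho\ra$. As $\la\ph,\rho\ra$ is real, this equals $2N\re\la\dot\ph,\rho\ra$. For the terms inside $\ell$ we use the identity
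\[
z'+i(N-1)\big((\st U)\bar\ph-J\bar z\big)=(\dot\rho+\dot V\ph)+(\dot\lambda\ph-i\lambda\rho).
\]
The part $i\dot\ph$ of $z$ produces the first bracket, as one sees by differentiating the definition of $\rho$. The part $\lambda\ph$ produces the second. Since $\ell(\ph)=0$, we obtain
\[
\frac d{dt}\la\mathcal A\ra=2N\re\la\dot\ph,\rho\ra+2\re\ell(\dot V\ph+\Xi)+O(m\fe+\kappa^2),
\]
where
\[
\Xi=\dot\rho-i\lambda\rho+i\la\ph,\rho\ra z+i(N-1)\tilde K\bar\rho .
\]
On the other hand,
\[
\frac d{dt}\la H\ra=N\la\ph,\dot V\ph\ra+2\re\ell(\dot V\ph)+O(\fn),\qquad
\frac d{dt}\cE(\ph)=\la\ph,\dot V\ph\ra-2\re\la\dot\ph,\rho\ra .
\]
Hence $\dot{\mathcal G}=-2\re\ell(\Xi)+O(m\fe+\kappa^2)$.

Finally, \eqref{Kb} and $\|h\ph\|\ls1$ give $\|\Xi\|_{-1}\ls m(\|\rho\|_{-1}+\|\dot\rho\|_{-1})$. The last claim of the Energy Lemma and Lemma \ref{l:approx}(b) complete the proof.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s:p2}

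We recall some facts on the scattering length $\mathfrak a=\mathfrak a(W)$ from \cite[Appendix C]{LSSY}. The solution $f_0=1-\omega_0$ of $-2\Delta f_0+Wf_0=0$ with $f_0(\infty)=1$ is radial and nondecreasing, with values in $[0,1]$. It satisfies $\omega_0=(-2\Delta)^{-1}Wf_0\le\mathfrak a/|r|$, with equality outside a ball containing the support of $W$. Moreover
\[
8\pi\mathfrak a=\int Wf_0=\int\big(2|\nabla f_0|^2+Wf_0^2\big),
\]
and $f_0$ minimises the last integral. By scaling it follows that $8\pi\mathfrak a(w)\cX_0\le b_*\le\bar b$. Also $\int W-8\pi\mathfrak a\le\la W,(-2\Delta)^{-1}W\ra\ls\mu^2/R$.

Since $\chi^2\in H^1(\R^n)$, we have $\cX_0-C|s|^2\le\cX(s)\le\cX_0$, and $\int\cX=1$. Put $b'=\bN/(N-1)$. Functions on $\R^3$ are evaluated at $(x,\eps(y_1-y_2))$.

\emph{Lower bound.} Let $0\le f\le1$ and $u=WfX$. Write $\la u,X\ra=\la u,X-\eta\ra+\la u,\eta\ra$. Cauchy--Schwarz and \eqref{bN} give
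\[
\la u,X\ra^2\le b'\Big(\int vf^2X^2+\int_0^\infty e^{-s}\la u,e^{-s\bh_0}u\ra\,ds\Big).
\]
For $s\le\eps^2$, \eqref{heat} bounds the kernel of $e^{-s\bh_0}$ by $1+Cs\eps^{-2}$ times the free one. Separate the centre of mass $y_c=\frac12(y_1+y_2)$. The free semigroup in $y_c$ is a contraction, and $\int X^2dy_c\le\cX_0$. Hence
\[
\la u,e^{-s\bh_0}u\ra\le(1+Cs\eps^{-2})\,\cX_0\,\eps^{-n}\la Wf,e^{2s\Delta}Wf\ra_{L^2(\R^3)} .
\]
The last scalar product is $O(\mu^2s^{-3/2})$. So the term $Cs\eps^{-2}$ contributes $O(\eps^{-n-1}\mu^2)=O(N^{-2})$ to the integral over $s$.

For $s\ge\eps^2$, \eqref{long} and $\|u\|_1\ls N^{-1}$ give
\[
\la u,e^{-s\bh_0}u\ra\le(8\pi s)^{-d/2}\big(\la u,X\ra^2+CN^{-2}e^{-c_1s/\eps^2}\big).
\]
Moreover $\int_{\eps^2}^\infty e^{-s}(8\pi s)^{-d/2}ds\le\cL+C$. Altogether,
\begin{equation}\label{dual}
\frac1{b'}\le\cL+\frac{\int vf^2X^2+\cX_0\,\eps^{-n}\la Wf,(-2\Delta)^{-1}Wf\ra+CN^{-2}}{\la u,X\ra^2}.
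\end{equation}

In part (a) we may assume that $R/\eps$ is small, since both quantities on the left are bounded. Take $f=f_0$. The numerator in \eqref{dual} is then at most $b_*/N+CN^{-2}$, and $N\la u,X\ra\ge b_*-CR^2\eps^{-2}$. Therefore
\[
\frac1{Nb'}\le\frac1{b_*}+\frac\cL N+C\Big(\frac1N+\frac{R^2}{\eps^2}\Big).
\]

\emph{Upper bound.} Insert $\phi X$ in \eqref{bN}, where $\phi$ is a bounded Lipschitz function on $\R^3$, compactly supported in $x$. The ground state representation gives
\[
b'\le\eps^{-n}\int_{\R^3}\cX(y/\eps)\big(2|\nabla\phi|^2+\phi^2+W(1-\phi)^2\big)\,dx\,dy .
\]
Choose $\phi=\lambda\phi_1+(1-\lambda)\phi_2$ with
\[
\phi_1=\frac{(\omega_0-\mathfrak a/\eps)_+}{1-\mathfrak a/\eps},\qquad
\phi_2=\min\Big\{1,\frac{\log_+(1/|x|)}{\log(1/\eps)}\Big\}.
\]
For $d=1$ we take $\lambda=1$, so that $\phi_2$ is absent. Both $W$ and $\phi_1$ are supported in $|r|\le\eps$. There $\phi_2=1$ and $1-\phi=\lambda f_0/(1-\mathfrak a/\eps)$. Using $\mathfrak a/\eps\ls N^{-1}$ and $\int\phi_1^2\ls\mathfrak a^2\eps$, we find
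\[
b'\le\lambda^2\Big(\frac{b_*}N+\frac C{N^2}\Big)+(1-\lambda)^2\Big(\frac1\cL+\frac C{\cL^2}\Big).
\]
Optimising in $\lambda$ gives $(Nb')^{-1}\ge b_*^{-1}+\cL/N-C/N$. Both $Nb'$ and $b_*/(1+b_*\cL/N)$ are at most $\bar b$, so the two bounds on the reciprocal prove (a).

For (b), the trial function $0$ gives
\[
Nb'\le N\int vX^2=\int w(x,y)\,\cX(Ry/\eps)\,dx\,dy .
\]
The right side has the claimed limit, because $\cX$ is continuous and vanishes at infinity. This settles the case $s_0=\infty$.

If $s_0<\infty$, the limit is positive, and we use \eqref{dual} with $f=1$. Then $\la u,X\ra=\int vX^2$, and the numerator is $\int vX^2+O(\mu^{1-\theta}N^{-1}+N^{-2})$. For $d=2$, boundedness of $R/\eps=\eps^{\theta-1}N^{-\theta}$ forces $\cL=O(\log N)$. So $\cL/N\to0$, and the lower bound matches the upper bound. \qed

\section{Proof of Theorem \ref{t3}}\label{s:p3}

\emph{(a)} Fix $\kappa\le C$ such that $k=S_\kappa\ph^{\otimes2}$ satisfies $N\|k\|\le\frac12$. Let $\psi$ be the normalisation of the finite sum
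\[
\sum_j\psi_j,\qquad \psi_j=\frac1{j!}\Big(-\frac12c^*(k)a_0^2\Big)^j\ph^{\otimes N}.
\]
Then $\psi\in\dom H$, $\cN\psi_j=2j\psi_j$ and $\|\psi_{j+1}\|\le N\|k\|\|\psi_j\|$. Hence $\fn\ls1$.

The commutation relations give $c(\xi)\psi=-c^*(\tilde k\bar\xi)a_0^2\psi$. Thus $D(\xi)\psi=\la\xi,\ph\ra\,c^*(k\bar\ph)a_0^2\psi$, and $\cK_\kappa\ls\|L^{1/2}\ph\|^2\fn\ls1$. They also give
\[
E_{rr'}\psi=\Big((k-\tilde k)(r,r')a_0^2+\ph(r)a_0c_{r'}+\ph(r')a_0c_r-c^*(\tilde k_r)a_0^2c_{r'}\Big)\psi .
\]
These terms are bounded exactly as in \eqref{Y}, so $\cW_\kappa\ls\fn\ls1$. The Energy Lemma now shows $N\beta\ls1$.

\emph{(b)} Let $\Psi(t)=e^{it\Delta}\Phi_0$. The functions $\int|x|^2|\Phi|^2$ and $\int|x|^2|\Psi|^2$ agree to first order at $t=0$. By the virial identity their second derivatives at $t=0$ differ by $2db\|\Phi_0\|_4^4>0$. So they are different at every small $t>0$. Fix such a $t$, and suppose that $N(\alpha(0)+\alpha(t))\to0$ along a sequence with $N\to\infty$.

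Since $1-|\la(\Phi\chi)^{\otimes N},\psi\ra|^2\le N\alpha$, both $\psi(0)$ and $\psi(t)$ are close in norm to the corresponding product states, up to a phase. Let $Q=N^{-1/2}\sum_jx_j^{(1)}$, where $x^{(1)}$ is the first free coordinate. For $V=0$ the centre of mass moves freely, so $e^{itH}e^{iQ}e^{-itH}$ does not depend on the interaction. We evaluate $\la\psi(t),e^{iQ}\psi(t)\ra$ once at time $t$ and once at time $0$, and obtain
\[
\Big(\int|\Phi(t)|^2e^{ix^{(1)}/\sqrt N}dx\Big)^N-\Big(\int|\Psi(t)|^2e^{ix^{(1)}/\sqrt N}dx\Big)^N\to0 .
\]
Both densities are radial. The two terms therefore converge to $\exp(-\frac1{2d}\int|x|^2|\Phi(t)|^2)$ and $\exp(-\frac1{2d}\int|x|^2|\Psi(t)|^2)$. These limits are different, which is a contradiction.

\emph{(c)} Theorem \ref{t2}(a) gives $\delta^2\ls N^{-1}+\eps^4$. So Theorem \ref{t1} gives the upper bound, and also $\fe/N\le C'(N^{-1}+\eps^4)$.

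We next show that $\|\zeta\|\ge c_0\eps^2$. We have $\inf_{\Oc}\chi=0$, since $\chi\in H^1(\R^n)$. Choose a ball in $\Oc$ on which $\|w\|_1\chi^2\le b/4$, and a nonzero $0\le\xi\in C_c^\infty$ supported in its interior. For large $N$ we have $\bN\ge b/2$. Also $\fg\le\frac b4\chi$ on the support of $\xi$, because $g\le vX$ and $R/\eps\to0$. Hence
\[
\tfrac b4\la\xi,\chi\ra\le\la\xi,\bN\chi-\fg\ra=\la(\eps^{-2}h^\perp+1)\xi,\zeta\ra\le C'\eps^{-2}\|\zeta\| .
\]

Let $q^\chi=1-|\chi\ra\la\chi|$, acting in the variable $y$. Then
\[
\sqrt\alpha\ge\|q_1^\chi\psi\|\ge\|q^\chi\ph\|\,\|p_1\psi\|-\|q_1^\chi q_1\psi\| ,
\]
and the first term on the right is bounded below by a constant times $\eps^2$. For the second term take $\kappa=1$ and write $c(\cdot)=D(\cdot)-c^*(k\,\bar\cdot\,)a_0^2$. Using $\|L^{-1/2}q^\chi\|_\op\ls\eps$, \eqref{ccr} and Lemma \ref{l:two}, we get
\[
N\|q_1^\chi q_1\psi\|^2=\sum_j\|c(q^\chi e_j)\psi\|^2\ls\eps^2\cK_1+N^2\|k\|^2+N^2\|q^\chi k\|_\op^2\,\fn\ls\eps^2\fe+1 .
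\]
Thus $\alpha(t)\ge c_0\eps^4-C'N^{-1}$ for all $t\in[0,T]$ and small $\eps$. Part (b) gives $\sup_{[0,T]}\alpha\ge c_0/N$. A convex combination of these two bounds proves the claim. \qed

\appendix
\section{Properties of the One-Particle Equations}

\paragraph{The transverse operator.} Since $V^\perp$ is bounded below, the Feynman--Kac formula gives
\begin{equation}\label{heat}
0\le e^{-sh^\perp}(y,y')\le e^{Cs}e^{s\Delta}(y,y'),\qquad\text{and hence}\qquad \|e^{-sh^\perp}\|_{2\to\infty}\ls1+s^{-n/4}.
\end{equation}
For $s\ge1$ the second bound uses $h^\perp\ge0$. In particular $\chi$ is bounded. Combining \eqref{heat} with the spectral gap, we get for some $c_1>0$
\begin{equation}\label{long}
|e^{-sh^\perp}(y,y')-\chi(y)\chi(y')|\ls e^{-c_1s}\qquad(s\ge1).
\end{equation}
The function $\chi$ is continuous in $\Oc$, and its extension by zero lies in $H^1(\R^n)$. Agmon's estimate gives $|y|^2\chi\in L^2$.

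\paragraph{The NLS equation.} The following facts are standard, see \cite{Caz}, and hold uniformly for $b\in[0,\bar b]$. Mass conservation and the energy identity bound $\Phi$ in $H^1$. Equation \eqref{nls} is then globally well posed in $H^2$, for $d=2$ by the Brezis--Gallouet inequality \cite{BG}. On bounded subsets of $H^2$ the solution depends continuously on $\Phi_0$ in $C([0,T];H^1)$. The virial identity holds for $V=0$ and Schwartz data:
\[
\partial_t^2\int|x|^2|\Phi|^2=8\|\nabla\Phi\|^2+2db\|\Phi\|_4^4 .
\]

The derivative $u=\dot\Phi$ solves
\[
i\dot u=-\Delta u+(V_0+2b|\Phi|^2)u+b\Phi^2\bar u+\dot V_0\Phi ,
\]
and the coefficients are bounded multipliers on $H^j$ for $j=0,1,2$. So $\dot\Phi$ is bounded in $H^j$ in terms of $\|\Phi_0\|_{H^{j+2}}$. Strichartz estimates then bound $\dot\Phi$ in $L^4_tL^\infty_x$ for $d=1$, and in $L^4_tW^{1,4}_x\subset L^4_tL^\infty_x$ for $d=2$, in terms of $\|\Phi_0\|_{H^{d+1}}$. For $\Phi_0\in H^4$ we conclude that $\Phi\in C^1([0,T];H^2)\cap C^2([0,T];L^2)$ and
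\begin{equation}\label{pde}
\|\Phi\|_{H^2}+\|\dot\Phi\|+\int_0^T\|\dot\Phi\|_\infty\,dt\le C,\qquad\|\dot\Phi\|_{H^2}+\|\ddot\Phi\|\le C'.
\end{equation}

\end{document}
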